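\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,mathrsfs}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cp}{\mathbb{C}_{1/2}^+}
\newcommand{\Ht}{{\mathscr{H}}^2}
\newcommand{\Da}{{\mathscr{D}}_\alpha}
\newcommand{\Din}{{\mathscr{D}}_\infty}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1p}{Theorem 1'}
\newtheorem*{theorem2p}{Theorem 2'}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Bounded zero sequences of Dirichlet series]{Bounded zero sequences
of Dirichlet series: a short proof of Seip's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seip proved that a bounded sequence in the half-plane
$\operatorname{Re}s>1/2$ lies in the zero set of a nontrivial Dirichlet
series with square-summable coefficients exactly when it satisfies the
Blaschke condition. We give a short proof of both implications, and of
the accompanying interpolation theorem, without $\overline{\partial}$
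equations. It combines an integration by parts with the observation that
$s(1-B(s))$ is bounded when $B$ is a suitably normalized Blaschke product
whose zeros form a bounded set. The same plan gives a new proof of Seip's
theorems for the spaces $\Da$ weighted by powers of the divisor function.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the zeros of the functions in
\[ \Ht=\Big\{F(s)=\sum_{n=1}^\infty a_n n^{-s}:\
\|F\|_{\Ht}^2=\sum_{n=1}^\infty |a_n|^2<\infty\Big\}. \]
By the Cauchy--Schwarz inequality, these series converge absolutely in
$\Cp=\{s=\sigma+it:\ \sigma>1/2\}$. Our purpose is to give a simple proof
of the main theorem of \cite{S}.

\begin{theorem}[Seip]\label{one}
Let $S=(s_j)$, $s_j=\sigma_j+it_j$, be a bounded sequence in $\Cp$. Some
nontrivial function in $\Ht$ vanishes on $S$ if and only if
$\sum_j(\sigma_j-1/2)<\infty$.
\end{theorem}

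Points may be repeated in $S$, and vanishing is always understood with
multiplicities. We write $f\equiv g$, and say that $f$ and $g$ agree on
$S$, if $f-g$ vanishes on $S$. This relation is preserved under
multiplication by analytic functions. We assume throughout that $S$ is
nonempty.

The necessity of the Blaschke condition goes back to the local embedding
theorem of Hedenmalm, Lindqvist, and Seip \cite{HLS}. Sufficiency was
proved in \cite{S}, following work on interpolating sequences \cite{Ose}
and on boundary values \cite{OS}. The proof in \cite{S} discretizes the
Paley--Wiener integral of a function in the Hardy space $H^2$ of $\Cp$.
The error does not belong to $H^2$ in general, so it is multiplied by a
smooth cut-off, made analytic again by solving a $\overline{\partial}$
equation, and fed back into the construction. A further estimate shows
that the resulting series is nontrivial. Brevig \cite{B} adapted this
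scheme to spaces of Bergman type. We are not aware of a proof along other
lines.

We keep two ideas from \cite{S}, namely discretization and successive
correction, which are traced there to Olsen's thesis \cite{O9}. What
changes is the treatment of the error. It is \emph{exactly} $s$ times a
small function in $H^2$, and on $S$ the unbounded factor $s$ agrees with
an explicit bounded analytic function. Substituting one for the other
reduces the theorem to the invertibility of a small perturbation of the
identity. No cut-off or $\overline{\partial}$ equation is needed, and the
series we obtain is nontrivial because its constant term is $1$. The same
formula for the error yields the necessity. The complete proof is in
Section~2, where we also recover the stronger interpolation theorem of
\cite{S}.

Section~3, which is not needed for Theorem~\ref{one}, treats the spaces
\[ \Da=\Big\{F(s)=\sum_{n=1}^\infty a_n n^{-s}:\
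\|F\|_{\Da}^2=\sum_{n=1}^\infty |a_n|^2[d(n)]^{\alpha}<\infty\Big\},
\qquad \alpha>0, \]
with $d(n)$ the number of divisors of $n$. It also covers the space $\Din$
of series in $\Ht$ supported on $1$ and the primes. The embeddings of
$\Da$ into $\mathscr{H}^p$ found in \cite{S} are a separate matter, which
we do not revisit.

\section{Proof of Theorem~1}

By the Paley--Wiener theorem, after the substitution $x=e^\xi$, the space
$H^2$ consists of the functions
\[ f(s)=\int_1^\infty \varphi(x)x^{-s}\,dx,\qquad \varphi\in L^2(1,\infty), \]
and $\|f\|:=\|\varphi\|_2$ satisfies
$2\pi\|f\|^2=\sup_{\sigma>1/2}\int|f(\sigma+it)|^2dt$. We call $\varphi$
the density of $f$. For example, $1/s$ has density $1/x$. For $N\ge1$, the
functions whose densities vanish on $(1,N)$ form the closed subspace
$H_N=N^{-s}H^2$. Multiplication by a bounded analytic function $m$ maps
$H_N$ into itself with norm at most $\|m\|_\infty$.

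\begin{lemma}\label{disc}
Let $N$ be a positive integer. There is a linear operator $K$ on $H_N$
with $\|K\|\le 1/N$ such that, whenever $f\in H_N$ has density $\varphi$,
\begin{equation}\label{id}
F(s):=\sum_{n\ge N}\Big(\int_n^{n+1}\varphi(x)\,dx\Big)n^{-s}
=f(s)+s\,Kf(s).
\end{equation}
Moreover, $\|F\|_{\Ht}\le\|f\|$.
\end{lemma}

\begin{proof}
Let $Kf$ be the function with density
\[ \psi(y)=\frac1y\int_y^{n+1}\varphi(x)\,dx,\qquad n\le y<n+1,\quad n\ge N. \]
The Cauchy--Schwarz inequality gives $\|F\|_{\Ht}\le\|f\|$. It also gives
$|\psi(y)|^2\le N^{-2}\int_n^{n+1}|\varphi|^2$ on $[n,n+1)$, whence
$\|K\|\le1/N$. Since $n^{-s}-x^{-s}=s\int_n^x y^{-s-1}dy$, we have
\[ \int_n^{n+1}\varphi(x)(n^{-s}-x^{-s})\,dx=s\int_n^{n+1}\psi(y)y^{-s}\,dy. \]
Summing over $n\ge N$, we get \eqref{id}.
\end{proof}

The second lemma disposes of the factor $s$ in \eqref{id}.

\begin{lemma}\label{mult}
Suppose that $R=\sup_j|s_j|$ and $L=\sum_j(2\sigma_j-1)$ are finite. Then
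there is an analytic function $m$ on $\Cp$ with $m\equiv s$ and
$\|m\|_\infty\le M:=2R+L$.
\end{lemma}

\begin{proof}
Let $s_j^*=1-\overline{s_j}$, so that $|s_j^*|\le|s_j|\le R$, and set
\[ B(s)=\prod_j\frac{s-s_j}{s-s_j^*}
=\prod_j\Big(1-\frac{2\sigma_j-1}{s-s_j^*}\Big),\qquad m(s)=s(1-B(s)). \]
The product converges locally uniformly in $\Cp$ and vanishes on $S$, so
$m\equiv s$. Its factors $b_j$ have modulus at most $1$. Hence
$|1-B|\le2$ everywhere, and $|1-B|\le\sum_j|1-b_j|\le L/(|s|-R)$ when
$|s|>R$. Therefore
\[ |m(s)|=R\,|1-B(s)|+(|s|-R)\,|1-B(s)|\le 2R+L. \qedhere \]
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{one}]
Assume the Blaschke condition. Take $m$ and $M$ from Lemma~\ref{mult}, and
fix an integer $N>M$. Since $M>1$, we have $N\ge2$. The operator $I+mK$ is
invertible on $H_N$ because $\|mK\|\le M/N<1$. Given $g\in H^2$, the
function $N^{m-s}g$ belongs to $H_N$, so we may define
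\[ f=(I+mK)^{-1}\big(N^{m-s}g\big). \]
As $m\equiv s$, the Dirichlet series $F\in\Ht$ in \eqref{id} satisfies
\begin{equation}\label{chain}
F=f+sKf\equiv f+mKf=N^{m-s}g\equiv g.
\end{equation}
Choose $g=m/s$, which lies in $H^2$ and agrees with $1$ on $S$. Then
$1-F$ belongs to $\Ht$ and vanishes on $S$. It is nontrivial, since its
constant term is $1$.

Conversely, every $F=\sum_n a_nn^{-s}$ in $\Ht$ is of the form \eqref{id},
with $N=1$ and $\varphi=a_n$ on $[n,n+1)$. Thus $F/s=f/s+Kf$ is in $H^2$.
If $F$ is nontrivial and vanishes on $S$, the classical Blaschke condition
for $H^2$ gives $\sum_j(\sigma_j-1/2)/(1+|s_j|^2)<\infty$. Since $S$ is
bounded, this is the required condition.
\end{proof}

In \eqref{chain}, $g$ was arbitrary. We have $\|N^{m-s}g\|\le
N^{M-1/2}\|g\|$ and $\|(I+mK)^{-1}\|\le N/(N-M)$, so we have also proved
Theorem~1' of \cite{S}, with an explicit bound.

\begin{theorem1p}
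Let $S$ be a bounded Blaschke sequence in $\Cp$, and let $N$ be an integer
larger than $M=2\sup_j|s_j|+\sum_j(2\sigma_j-1)$. Every $g\in H^2$ agrees
on $S$ with a series $F=\sum_{n\ge N}a_nn^{-s}$ such that
\[ \|F\|_{\Ht}\le\frac{N^{M+1/2}}{N-M}\,\|g\|. \]
\end{theorem1p}

Lemma~\ref{mult} has a classical relative, which suggested it. By duality,
it bounds the derivative of an exponential sum
$\sum_jc_je^{-(s_j-1/2)\xi}$ by a constant times the sum itself, in the
norm of $L^2(0,\infty)$. Inequalities of this kind are due to Newman
\cite{N} for the supremum norm and to Borwein, Erd\'elyi, and Zhang
\cite{BEZ} for the $L^2$ norm.

\section{Zero sequences for the spaces $\Da$}

Fix $0<\alpha\le\infty$, and put $\beta=1-2^{-\alpha}$ and
$\ell(x)=1+\log x$. The weighted Dirichlet space $D_\beta$ consists of the
functions $f\in H^2$ for which $|f'(s)|^2(\sigma-1/2)^{1-\beta}$ is
integrable over $\Cp$ with respect to area. By Plancherel's identity, this
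amounts to the condition
\[ \|f\|_\beta^2:=\int_1^\infty|\varphi(x)|^2\ell(x)^\beta\,dx<\infty \]
on the density of $f$. We use this norm and set
$D_{\beta,N}=D_\beta\cap H_N$. The next result is Theorem~2 of \cite{S}.

\begin{theorem}[Seip]\label{two}
Let $S$ be a bounded sequence in $\Cp$. Some nontrivial function in $\Da$
vanishes on $S$ if and only if $S$ is the zero sequence of a nontrivial
function in $D_\beta$.
\end{theorem}

Besides $\overline{\partial}$ estimates, the proof in \cite{S} uses
results on multipliers and on analytic continuation of extremal functions,
as well as Olsen's embedding theorem \cite{O}. We need only analogues of
the two lemmas above and one arithmetic fact. Let
$\omega_n=[d(n)]^{-\alpha}$. For $\alpha=\infty$, let $\omega_n=1$ if $n$
is $1$ or a prime and $\omega_n=0$ otherwise. Then
$\|F\|_{\Da}^2=\sum_n|a_n|^2/\omega_n$, where indices with $\omega_n=0$
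are omitted. For some $A=A(\alpha)>0$,
\begin{equation}\label{RW}
\sum_{n\le x}\omega_n\sim A\,x\,\ell(x)^{-\beta},\qquad x\to\infty.
\end{equation}
This is a formula of Ramanujan and Wilson \cite{R,W} when $\alpha<\infty$,
and the prime number theorem when $\alpha=\infty$.

\begin{lemma}\label{discD}
For each $0<\varepsilon<1$ there are an integer $N\ge2$ and a linear
operator $K$ on $D_{\beta,N}$ with $\|K\|\le3\varepsilon$ such that, for
every $f\in D_{\beta,N}$, the function $f+sKf$ is a Dirichlet series
$\sum_{n\ge N}a_nn^{-s}$ in $\Da$.
\end{lemma}

\begin{proof}
For $k\ge0$, set $x_k=N(1+\varepsilon)^k$, $I_k=[x_k,x_{k+1})$, and
$W_k=\sum_{n\in I_k}\omega_n$. By \eqref{RW}, we can choose $N$ so large
that $W_k\ge\frac A2|I_k|\,\ell(x_k)^{-\beta}$ for all $k$. If $f$ has
density $\varphi$, put $a_n=\omega_nW_k^{-1}\int_{I_k}\varphi$ for
$n\in I_k$. Then
\[ \sum_{n\in I_k}\frac{|a_n|^2}{\omega_n}
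=\frac1{W_k}\Big|\int_{I_k}\varphi\Big|^2
\le\frac2A\int_{I_k}|\varphi|^2\ell^\beta, \]
so the series is in $\Da$. Let $Kf$ have the density
\[ \psi(y)=\frac1y\Big(\sum_{x_k\le n\le y}a_n-\int_{x_k}^y\varphi\Big),
\qquad y\in I_k. \]
Since $\sum_{n\in I_k}a_n=\int_{I_k}\varphi$, integration by parts gives
\[ \sum_{n\in I_k}a_nn^{-s}-\int_{I_k}\varphi(x)x^{-s}\,dx
=s\int_{I_k}\psi(y)y^{-s}\,dy. \]
On $I_k$ we have $|\psi|\le2x_k^{-1}\int_{I_k}|\varphi|$, so that
$\int_{I_k}|\psi|^2\le4\varepsilon^2\int_{I_k}|\varphi|^2$. The weight
$\ell^\beta$ varies by a factor of at most $2$ on $I_k$, and hence
$\|K\|\le\sqrt8\,\varepsilon$. Summing over $k$ finishes the proof.
\end{proof}

The role of the function $m$ is now played by an operator. We obtain it by
the familiar device of estimating the analytic transform of a functional
across the boundary; compare Domar \cite{D}.

\begin{lemma}\label{multD}
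Suppose that $S$ is bounded and that a nontrivial function $G\in D_\beta$
vanishes on $S$. There is a constant $M$ such that, for every $N\ge1$,
some linear operator $Q_N$ on $D_{\beta,N}$ satisfies $\|Q_N\|\le M$ and
$Q_Nh\equiv sh$ for all $h\in D_{\beta,N}$.
\end{lemma}

\begin{proof}
Assume that $\|G\|_\beta=1$. Let $h\in D_{\beta,N}$ have density
$\varphi$. For $y\ge1$, the function $y^{1/2-s}h$ has density
$y^{-1/2}\varphi(x/y)$. Since $\ell(xy)\le\ell(x)\ell(y)$, it follows that
\begin{equation}\label{shift}
\|y^{1/2-s}h\|_\beta\le\ell(y)^{\beta/2}\|h\|_\beta.
\end{equation}

We first divide by $s-z$. Write $\delta=\operatorname{Re}z-1/2$. If
$\delta<0$, or if $\delta>0$ and $h(z)=0$, then $h/(s-z)\in D_{\beta,N}$
and
\begin{equation}\label{div}
\|h/(s-z)\|_\beta\le(|\delta|^{-1}+|\delta|^{-2})\|h\|_\beta.
\end{equation}
For $\delta<0$, this follows from \eqref{shift} and the formula
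$h(s)/(s-z)=\int_1^\infty y^{z-s-1}h(s)\,dy$. In the other case, Fubini's
theorem shows that $h/(s-z)$ has density
\[ -x^{z-1}\int_x^\infty\varphi(u)u^{-z}\,du
=-\int_1^\infty\varphi(xy)y^{-z}\,dy. \]
The left side vanishes for $x<N$ because $h(z)=0$. By Minkowski's
inequality and the monotonicity of $\ell$, the right side has weighted norm
at most $\|h\|_\beta\int_1^\infty y^{-1-\delta}dy=\|h\|_\beta/\delta$.

If $\delta>0$ and $G(z)\ne0$, we can create a zero at $z$ by passing from
$h$ to
\[ h_z=h-\frac{h(z)}{G(z)}N^{z-s}G. \]
Clearly $h_z\in D_{\beta,N}$, $h_z\equiv h$, and $h_z(z)=0$. The
Cauchy--Schwarz inequality and \eqref{shift} give
\[ |h(z)|\le\delta^{-1/2}N^{-\delta}\ell(N)^{-\beta/2}\|h\|_\beta,\qquad
\|N^{z-s}G\|_\beta\le N^\delta\ell(N)^{\beta/2}. \]
Thus $\|h_z\|_\beta\le(1+\delta^{-1/2}|G(z)|^{-1})\|h\|_\beta$. Put
$h_z=h$ when $\delta<0$. Then \eqref{div} yields, for almost every
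$z\in\C$,
\begin{equation}\label{U}
\Big\|\frac{h_z}{s-z}\Big\|_\beta\le U(z)\|h\|_\beta,\qquad
U(z)=\Big(\frac1{|\delta|}+\frac1{|\delta|^2}\Big)\cdot
\begin{cases}1,&\delta<0,\\ 1+\delta^{-1/2}|G(z)|^{-1},&\delta>0.\end{cases}
\end{equation}
The function $U$ does not depend on $N$, and $\log^+U$ is area integrable
on bounded subsets of $\C$. Indeed, a M\"obius map turns $G$ into a
nontrivial function in the Hardy space of the unit disk, and the logarithm
of the modulus of such a function is area integrable.

Now let $\Lambda$ be a finite linear combination of the functionals
$f\mapsto f^{(k)}(s_j)$, with $k$ less than the multiplicity of $s_j$ in
$S$. Suppose that $\Lambda$ has norm at most $1$ on $D_{\beta,N}$ and that
$\|h\|_\beta\le1$. The function
\[ r(z)=\Lambda\Big(\frac{h}{z-s}\Big) \]
is rational, with poles in $|z|\le R=\sup_j|s_j|$. For $|z|>R$ we may
replace $h$ by $h_z$ in this formula, so $|r|\le U$ almost everywhere
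there by \eqref{U}. Since $\log|r|$ is subharmonic for $|z|>R$, its value
at a point of the circle $|z|=R+2$ is at most its mean over the disk of
radius $1$ about that point. Hence $|r|\le C_0$ on this circle, where $C_0$
depends only on $G$ and $R$. By Cauchy's formula,
\[ |\Lambda(sh)|=\Big|\frac1{2\pi i}\int_{|z|=R+2}z\,r(z)\,dz\Big|
\le(R+2)^2C_0=:M. \]
By homogeneity, $|\Lambda(sh)|\le M\|\Lambda\|\,\|h\|_\beta$ for all such
combinations $\Lambda$ and all $h\in D_{\beta,N}$. The Riesz representation
theorem now provides a unique $Q_Nh$, in the closed span of the vectors of
$D_{\beta,N}$ representing these functionals, such that
$\Lambda(Q_Nh)=\Lambda(sh)$ for every $\Lambda$. This says that
$Q_Nh\equiv sh$. We have $\|Q_Nh\|_\beta\le M\|h\|_\beta$, and $Q_N$ is
linear by uniqueness.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{two}]
Let $S$ be a zero sequence for $D_\beta$. Take $M$ from Lemma~\ref{multD},
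and then $N$ and $K$ from Lemma~\ref{discD} with $3\varepsilon M<1$. Given
$g\in D_\beta$, set
\[ g_N=N^{-s}\sum_{k=0}^\infty\frac{(\log N)^k}{k!}\,Q_1^kg. \]
The series converges in $D_\beta$, hence locally uniformly, and
$Q_1^kg\equiv s^kg$. Therefore $g_N\equiv g$, and $g_N\in D_{\beta,N}$ by
\eqref{shift}. With $f=(I+Q_NK)^{-1}g_N$, the Dirichlet series $F=f+sKf$
lies in $\Da$ and satisfies
\begin{equation}\label{chainD}
F\equiv f+Q_NKf=g_N\equiv g.
\end{equation}
For $g=Q_1(1/s)\equiv1$, the series $1-F$ vanishes on $S$ and has constant
term $1$.

Conversely, let $F=\sum_na_nn^{-s}$ be a nontrivial function in $\Da$
vanishing on $S$. By partial summation, $G=F/s$ has density
$\varphi(x)=x^{-1}\sum_{n\le x}a_n$, and \eqref{RW} implies that
$\sum_{n\le x}\omega_nn^{-1/2}\le Cx^{1/2}\ell(x)^{-\beta}$ for $x\ge1$.
The Cauchy--Schwarz inequality then gives
\[ \|G\|_\beta^2\le C\int_1^\infty x^{-3/2}
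\sum_{n\le x}\frac{|a_n|^2}{\omega_n}\,n^{1/2}\,dx=2C\|F\|_{\Da}^2. \]
It remains to remove the surplus zeros of $G$, which we do by the standard
energy delay argument from filter theory. Write $G=B_0G_0$, where $B_0$ is
a Blaschke product and $G_0\in H^2$ has exactly the zeros $S$. Let
$\varphi_0$ be the density of $G_0$. Multiplication by $B_0$ is an isometry
of $H^2$ that maps each $H_y$ into itself, so
\[ \int_1^y|\varphi|^2=\operatorname{dist}(G,H_y)^2
\le\operatorname{dist}(G_0,H_y)^2=\int_1^y|\varphi_0|^2. \]
As $\|G\|=\|G_0\|$, we get $\int_y^\infty|\varphi_0|^2\le
\int_y^\infty|\varphi|^2$ for all $y\ge1$. Integrating against the positive
measure $d(\ell(y)^\beta)$, we conclude that
$\|G_0\|_\beta\le\|G\|_\beta<\infty$.
\end{proof}

Since \eqref{chainD} holds for every $g\in D_\beta$, we have recovered
Theorem~2' of \cite{S} as well.

\begin{theorem2p}
If $S$ is a bounded zero sequence for $D_\beta$, where
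$\beta=1-2^{-\alpha}$, then every function in $D_\beta$ agrees on $S$ with
a Dirichlet series in $\Da$.
\end{theorem2p}

\end{document}
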